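\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\eHom}{\preccurlyeq}
\newcommand{\eExt}{\curlyeqprec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\renewcommand{\mod}{\operatorname{mod}}

\begin{document}
\title[The number of higher wide subcategories]{The number of higher wide subcategories for higher Auslander algebras of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

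\keywords{Graph containers, hard hexagon model, higher Auslander algebra, $d$-abelian category, rational Catalan number, wide subcategory}

\begin{abstract}
The wide subcategories of the category of representations of a quiver of Dynkin type $A$ are counted by the Catalan numbers.

In higher homological algebra this category is replaced by the $d$-cluster tilting subcategory $\MM_{n,d}$ associated with a higher Auslander algebra of type $A$. Herschend and J\o rgensen classified its wide subcategories, and left open the problem of finding their number $w_{n,d}$.

We prove that $\log_2 w_{n,d}$ lies within absolute constant factors of the rational Catalan number $\frac{1}{n+d+1}\binom{n+d+1}{n}$. The two are asymptotically equal if $n$ and $d$ tend to infinity in such a way that $d/n\to 0$, or $d/n\to\infty$, or $n$ divides $d$. For fixed $n$ we identify the limit of their ratio with an entropy, which for $n=3$ is that of the hard hexagon model.
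\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Wide subcategories are one of the ways in which Catalan combinatorics enters representation theory. By \cite{IT}, the wide subcategories for a Dynkin quiver are in bijection with torsion classes, with cluster tilting objects and with non-crossing partitions. In type $A_n$ their number is $\frac{1}{n+2}\binom{2n+2}{n+1}$.

Higher homological algebra provides a version of this situation for each integer $d\geqslant 1$. Abelian categories are replaced by the $d$-abelian categories of \cite{J}, whose wide subcategories were defined in \cite{HJV}. The role of type $A_n$ is taken by the $d$-cluster tilting subcategory $\MM_{n,d}$ of $\mod A_n^{d-1}$, where $A_n^{d-1}$ is a higher Auslander algebra from \cite{I}. Each of the classical families then gives rise to its own higher Catalan numbers. Tilting and cluster tilting objects correspond to triangulations of cyclic polytopes by \cite{OT}. Higher torsion classes were described combinatorially in \cite{AHJKPT}, and their lattices were studied further in \cite{BJS} and \cite{Se}.

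The wide subcategories of $\MM_{n,d}$ were classified by Herschend and J\o rgensen in \cite{HJ}. In \cite[sec.\ 3.4]{HJ} they give the number $w_{n,d}$ of such subcategories when $d=1$ or $n\leqslant 2$, compute some further values, and leave the general case open. The values grow quickly. For instance, $w_{8,1}=4{,}862$ and $w_{8,2}=42{,}579{,}642$.

In this paper we determine the order of magnitude of $\log w_{n,d}$ uniformly in both parameters. The answer is again a number of Catalan type, but it now appears in the exponent. Let
\[
c_{n,d}=\frac{1}{n+d+1}\binom{n+d+1}{n}.
\]
If $n$ and $d+1$ are coprime, this is the rational Catalan number of \cite{ARW}. Our main result is Theorem~\ref{main}. It shows that $\log_2w_{n,d}/c_{n,d}$ always lies between $1/2$ and an absolute constant. It also gives
\[
w_{n,d}=2^{(1+o(1))c_{n,d}}
\]
as $n$ and $d$ tend to infinity, provided that the remainder of $d$ modulo $n$ is $o(n+d)$. In that range a single semisimple wide subcategory already has $w_{n,d}^{1-o(1)}$ wide subcategories. This is very different from the case $d=1$, where the best exponent tends to $1/4$. Theorem~\ref{fixed} expresses the limit of $\log_2w_{n,d}/c_{n,d}$ for fixed $n$ through the entropy of a lattice gas in dimension $n-1$. For $n=3$ this is the hard hexagon model solved by Baxter \cite{B}.

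We do not obtain a closed formula for $w_{n,d}$, and there are two ranges where we bound the leading constant without determining it. One is that of fixed $d\geqslant 2$ and $n\to\infty$. The other is that of $n$ and $d$ of comparable size with a large remainder, where our bounds differ asymptotically by a factor of at most $2$.

The model for Theorem~\ref{main} is Kleitman's asymptotic solution of Dedekind's problem \cite{Kl}, which compares the number of antichains in a Boolean lattice with the number of subsets of its largest level. We encode wide subcategories as sparse sets of vertices in a graph and apply the method of Kleitman and Winston \cite{KW}, see \cite{Sa} for a survey. This method was applied in several rounds to count antichains in \cite{BTW} and \cite{NSS}, and we follow that strategy. What has to be supplied for $\MM_{n,d}$ is that any set of substantially more than $c_{n,d}$ indecomposables has a member with non-zero morphisms or extensions to or from many of the others. We prove two statements of this kind, Lemmas~\ref{rows} and~\ref{cycles}. The second one uses a permutation whose orbits wind around the Auslander--Reiten quiver, in the spirit of Katona's cycle method \cite{Ka}.

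\section{Preliminaries}

\subsection{Conventions}
We work over an arbitrary field, on which nothing below depends. Throughout, $n\geqslant 2$ and $d\geqslant 1$ are integers, and
\[
m=n+d,\qquad k=n-1,\qquad \mu=\min\{n,d+1\},\qquad c=c_{n,d}.
\]
Note that $\mu\geqslant 2$ and that
\begin{equation}\label{catalan}
c=\frac1n\binom{m}{d+1}=\frac1{d+1}\binom md .
\end{equation}
We write $\log$ for the logarithm to base $2$ and $\ln$ for the natural logarithm. Constants implied by the symbol $O$ are absolute unless we say otherwise.

Graphs have no loops or multiple edges. A set of vertices is \emph{independent} if none of its elements has a neighbour in the set. We call it \emph{sparse} if each of its elements has at most two neighbours in the set. Subsets of sparse sets are sparse.

\subsection{Wide subcategories for higher Auslander algebras of type $A$}
An additive subcategory $\WW$ of a $d$-abelian category is \emph{wide} if each morphism in $\WW$ has a $d$-kernel and a $d$-cokernel with terms in $\WW$, and each $d$-extension with end terms in $\WW$ is equivalent to one with all terms in $\WW$, see \cite{HJV}. We only need the description of these subcategories for $\MM_{n,d}$, which we recall in the notation of \cite{HJ}.

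\begin{definition}\label{interlace}
Let $\V$ be the set of integer sequences $x=(x_0,\ldots,x_d)$ with $1\leqslant x_0<\cdots<x_d\leqslant m$. We identify them with the subsets of $\{1,\ldots,m\}$ having $d+1$ elements.
\begin{enumerate}[\rm(1)]
\item For $x,y\in\V$ write
\begin{align*}
x\eHom y\quad&\mbox{if}\quad x_0\leqslant y_0<x_1\leqslant y_1<\cdots<x_d\leqslant y_d,\\
x\eExt y\quad&\mbox{if}\quad x_0<y_0\leqslant x_1<y_1\leqslant\cdots\leqslant x_d<y_d.
\end{align*}
The sequences $x$ and $y$ \emph{interlace} if one of these relations holds between them in one of the two orders. In particular, $x$ interlaces with itself.
\item A \emph{non-interlacing collection} is a set $\Sigma$ of subsets of $\{1,\ldots,m\}$, each with at least $d+1$ elements, with the following property. If $S\neq S'$ belong to $\Sigma$ and $x,y\in\V$ satisfy $x\subseteq S$ and $y\subseteq S'$, then $x$ and $y$ do not interlace.
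\end{enumerate}
\end{definition}

The indecomposables $M_x$ of $\MM_{n,d}$ are indexed by $x\in\V$, so by \eqref{catalan} there are $|\V|=nc$ of them. By \cite[thm.\ 3.6]{OT}, we have $\Hom(M_x,M_y)\neq0$ precisely when $x\eHom y$, and $\Ext^d(M_y,M_x)\neq 0$ precisely when $x\eExt y$.

\begin{theorem}\label{classification}\cite[thm.\ 3.1]{HJ}
The assignment
\[
\Sigma\mapsto\add\{M_x\mid x\subseteq S\mbox{ for some }S\in\Sigma\}
\]
is a bijection from the non-interlacing collections to the wide subcategories of $\MM_{n,d}$.
\end{theorem}

\subsection{The interlacing graph}
Let $G$ be the graph with vertex set $\V$ in which two distinct vertices are neighbours if they interlace. The independent sets of $G$ are the non-interlacing collections all of whose members have exactly $d+1$ elements. They correspond to the semisimple wide subcategories. We denote the number of independent sets of $G$ by $i_{n,d}$, and their largest size by $\sigma_{n,d}$.

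\begin{proposition}\label{encoding}
We have $2^{\sigma_{n,d}}\leqslant i_{n,d}\leqslant w_{n,d}$, and $w_{n,d}$ is at most the number of sparse sets in $G$.
\end{proposition}
\begin{proof}
The first two inequalities are immediate from Theorem~\ref{classification}.

Given $S=\{s_1<\cdots<s_l\}$ with $l\geqslant d+1$, consider the vertices $x^i=(s_i,\ldots,s_{i+d})$ for $1\leqslant i\leqslant l-d$. Let $i<j$. The relations $x^j\eHom x^i$ and $x^j\eExt x^i$ would both imply $s_j\leqslant s_i$, and $x^i\eHom x^j$ would imply $s_j<s_{i+1}$. So none of these holds. The relation $x^i\eExt x^j$ implies $s_j\leqslant s_{i+1}$, and it does hold for $j=i+1$. Hence the vertices $x^i$ induce a path $P_S$ in $G$. Their union is $S$.

Now let $\Sigma$ be a non-interlacing collection. For distinct $S,S'\in\Sigma$, the paths $P_S$ and $P_{S'}$ are disjoint and are not joined by an edge. So $\bigcup_{S\in\Sigma}P_S$ is a sparse set. Its connected components are the paths $P_S$, and therefore it determines $\Sigma$.
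\end{proof}

Next we describe $G$ cyclically. Identify $\{1,\ldots,m\}$ with $\Z/m$. For $x\in\V$ set $x_{d+1}=x_0+m$, and let
\[
\rho(x)=x_0+\cdots+x_d\in\Z/m.
\]
The $k$ elements of $\Z/m$ outside $x$ are called the \emph{holes} of $x$. They are distributed over the \emph{gaps} $\{x_i+1,\ldots,x_{i+1}-1\}$, where $0\leqslant i\leqslant d$. A set $B$ of holes is \emph{movable} if it meets each gap in an initial segment, which may be empty. In other words, if $h\in B$ and $h-1$ is a hole, then $h-1\in B$. For such $B$, let $x^B\in\V$ be the set obtained by moving each hole $h\in B$ to $h-1$ and keeping the other holes in place.

\begin{lemma}\label{holes}
Let $x\in\V$. The map $B\mapsto x^B$ is a bijection from the non-empty movable sets of holes of $x$ to the set of $y\neq x$ satisfying $x\eHom y$ or $y\eExt x$. Moreover, $\rho(x^B)=\rho(x)+|B|$.
\end{lemma}
\begin{proof}
If $B$ contains $b_i$ elements of the $i$th gap, then $x^B$ consists of the residues $x_i+b_i$. This gives the formula for $\rho$. It also shows that $B\mapsto x^B$ is a bijection from all movable sets to the set of $y\in\V$ which have exactly one element in each of the cyclic intervals $\{x_i,\ldots,x_{i+1}-1\}$. The empty set corresponds to $x$. The last interval is the union of $\{x_d,\ldots,m\}$ and $\{1,\ldots,x_0-1\}$. The sets $y$ whose element in this interval lies in the first part are those with $x\eHom y$. The remaining ones are those with $y\eExt x$.
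\end{proof}

Thus the edges of $G$ are exactly the pairs $\{x,x^B\}$ with $B$ movable and non-empty.

\subsection{Counting sparse sets}
For a finite graph $H$ and a real number $u\geqslant0$, define
\[
L_H(u)=\max_{U}\ \log|\{I\subseteq U\mid I\mbox{ is sparse}\}|,
\]
where $U$ runs through the sets of at most $u$ vertices of $H$. The function $L_H$ is non-decreasing, and $L_H(u)\leqslant u$. The next lemma is the argument of \cite{KW}, adapted from independent sets to sparse sets.

\begin{lemma}\label{container}
Let $0\leqslant v\leqslant u$ and $D\geqslant3$ be real numbers. Assume that each set $W$ of more than $v$ vertices of $H$ contains a vertex with at least $D$ neighbours in $W$. Then
\[
L_H(u)\leqslant L_H(v)+\frac{3u}{D}\log D.
\]
\end{lemma}
\begin{proof}
For each $W$ with $|W|>v$, fix a vertex $z(W)$ as in the assumption. Let $N(W)$ consist of $z(W)$ and its neighbours in $W$.

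Fix $U$ with $|U|\leqslant u$. To an arbitrary subset $I\subseteq U$ we associate a decreasing sequence of sets. Put $W_0=U$, and as long as $|W_i|>v$ put
\[
W_{i+1}=\begin{cases}
W_i\setminus\{z(W_i)\}&\mbox{if }z(W_i)\notin I,\\
W_i\setminus N(W_i)&\mbox{if }z(W_i)\in I.
\end{cases}
\]
Let $W(I)$ be the last set, so that $|W(I)|\leqslant v$, and let $T=I\setminus W(I)$. None of the vertices $z(W_i)$ belongs to $W(I)$. Hence $z(W_i)\in I$ if and only if $z(W_i)\in T$. By induction on $i$, the sets $I$ and $T$ give the same sequence, and so $W(I)=W(T)$.

Now assume that $I$ is sparse. Then $I$ is the union of $T$ and a sparse subset of $W(T)$. Thus each $T$ arises from at most $2^{L_H(v)}$ sparse sets. A step of the first kind removes no element of $I$, and a step of the second kind removes at most three. There are at most $u/D$ steps of the second kind. So $|T|\leqslant pu$, where $p=3/D\leqslant 1$. The number of possibilities for $T$ is therefore at most
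\[
\sum_{j\leqslant pu}\binom{|U|}{j}\leqslant p^{-pu}(1+p)^{|U|}\leqslant p^{-pu}\exp(pu)\leqslant D^{3u/D}.\qedhere
\]
\end{proof}

\section{Counting wide subcategories}

\subsection{Main result}
Recall that $w_{n,d}$ is the number of wide subcategories of $\MM_{n,d}$, and that $\sigma_{n,d}$ is the largest number of indecomposables in a semisimple one.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $n\geqslant2$ and $d\geqslant1$. Set $\mu=\min\{n,d+1\}$, and let $e$ be the remainder of $d$ on division by $n$. Then
\[
\Bigl(1-\frac{e}{n+d}\Bigr)c_{n,d}\ \leqslant\ \sigma_{n,d}\ \leqslant\ \log_2w_{n,d}\ \leqslant\ \Bigl(1+C\sqrt{\frac{\ln\mu}{\mu}}\Bigr)c_{n,d}.
\]
\end{theorem}

\begin{corollary}\label{regimes}
\begin{enumerate}[\rm(1)]
\item For all $n$ and $d$ we have $\frac12c_{n,d}\leqslant\log_2w_{n,d}\leqslant(1+C)c_{n,d}$.
\item For fixed $d$ and $n\to\infty$, every limit point of $(d+1)!\,n^{-d}\log_2w_{n,d}$ lies between $1$ and $1+C\sqrt{\ln(d+1)/(d+1)}$.
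\item Let $n$ and $d$ both tend to infinity with $e/(n+d)\to0$. Then
\[
\log_2w_{n,d}\sim\sigma_{n,d}\sim c_{n,d}.
\]
This applies if $d/n\to0$, if $d/n\to\infty$, or if $n$ divides $d$.
\end{enumerate}
\end{corollary}
\begin{proof}
Use that $e\leqslant\min\{n,d\}$, and that $c_{n,d}\sim n^d/(d+1)!$ for fixed $d$.
\end{proof}

To state the result for fixed $n$, let $\Lambda_k$ be the graph on $\Z^k$ in which distinct vectors $u$ and $v$ are neighbours if $u-v$ or $v-u$ belongs to $\{0,1\}^k$. Let $Z_k(l)$ be the number of independent sets of $\Lambda_k$ contained in $\{1,\ldots,l\}^k$.

\begin{theorem}\label{fixed}
For each $k\geqslant 1$ the entropy $\eta_k=\lim_{l\to\infty}l^{-k}\log_2Z_k(l)$ exists, and for each $n\geqslant2$ we have
\[
\lim_{d\to\infty}\frac{\log_2w_{n,d}}{c_{n,d}}=n\,\eta_{n-1}.
\]
\end{theorem}

The next two subsections contain the proof of Theorem~\ref{main}. Theorem~\ref{fixed} is proved in Section~\ref{fixedn}.

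\subsection{The lower bound}
The inequality $\sigma_{n,d}\leqslant\log w_{n,d}$ is part of Proposition~\ref{encoding}. So we only have to find a large independent set.

\begin{proposition}\label{lower}
We have $\sigma_{n,d}\geqslant(1-e/m)c$.
\end{proposition}
\begin{proof}
Write $m=qn+e$ and let $R=\{0,n,\ldots,(q-1)n\}\subseteq\Z/m$. The difference of two distinct elements of $R$ is represented by an integer between $n$ and $m-n$. So no difference of elements of $R$ belongs to $\{1,\ldots,n-1\}$. A non-empty set of holes has between $1$ and $n-1$ elements. By Lemma~\ref{holes}, the set
\[
I_s=\{x\in\V\mid\rho(x)\in s+R\}
\]
is therefore independent for each $s\in\Z/m$. Every vertex belongs to exactly $q$ of these $m$ sets. Hence one of them has at least $q|\V|/m=(1-e/m)c$ elements.
\end{proof}

\subsection{The upper bound}
By Proposition~\ref{encoding} we have $\log w_{n,d}\leqslant L_G(nc)$. Our aim is to reduce the argument of $L_G$ from $nc$ to little more than $c$ by repeated use of Lemma~\ref{container}. This is done in two stages. The first one deals with the case where $n$ is much larger than $d$, and rests on the following observation. Set
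\[
b=2\binom{m-1}{d},
\]
and note that $b\leqslant2(d+1)c$ by \eqref{catalan}.

\begin{lemma}\label{rows}
Let $t$ be a positive integer. If $W\subseteq\V$ and $|W|>tb$, then some vertex of $W$ has at least $t^2$ neighbours in $W$.
\end{lemma}
\begin{proof}
Partition $\V$ into \emph{rows} by fixing $(x_0,\ldots,x_{d-1})$, and into \emph{columns} by fixing $(x_1,\ldots,x_d)$. There are $b/2$ rows and $b/2$ columns. In each row, delete from $W$ the $t$ elements with largest last entry, or all elements if there are fewer. Call the result $W'$. Then in each column delete from $W'$ the $t$ elements with largest first entry, with the same convention. At most $tb$ elements have been deleted, so some $x$ remains.

The column of $x$ contains $t$ elements $y\in W'$ with $y_0>x_0$. The row of each such $y$ contains $t$ elements $z\in W$ with $z_d>y_d$. This gives $t^2$ distinct elements
\[
z=(y_0,x_1,\ldots,x_{d-1},z_d)\in W
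\]
with $x_0<y_0<x_1$ and $x_d<z_d$. Each of them satisfies $x\eHom z$ and $z\neq x$.
\end{proof}

\begin{lemma}\label{first}
We have
\begin{enumerate}[\rm(1)]
\item $L_G(nc)\leqslant40\mu c$,
\item $L_G(nc)\leqslant L_G(4\mu^3c)+O(c\mu^{-1}\ln\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both claims are trivial if $\mu=n$. So assume $\mu=d+1$, in which case $b\leqslant2\mu c$. For $j\geqslant1$, Lemma~\ref{rows} allows us to apply Lemma~\ref{container} with $u=2^{j+1}b$, $v=2^jb$ and $D=4^j$. This gives
\[
L_G(2^{j+1}b)\leqslant L_G(2^jb)+12j2^{-j}b.
\]
Since $\sum_{j\geqslant J}j2^{-j}=(J+1)2^{1-J}$, it follows that
\[
L_G(nc)\leqslant L_G(2^Jb)+24(J+1)2^{-J}b
\]
for every $J\geqslant1$. For $J=3$ the right hand side is at most $20b$, which proves (1). For (2), choose $J$ with $\mu^2\leqslant2^J<2\mu^2$.
\end{proof}

For the second stage we need to find vertices with many neighbours in sets whose size is only slightly above $c$. We do this by moving the holes one at a time in cyclic order.

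\begin{definition}
A \emph{flag} is a pair $(x,h)$, where $x\in\V$ and $h$ is a hole of $x$ with $h-1\in x$. Let $\F$ be the set of flags, and let $r(x)$ be the number of flags with first entry $x$. Thus $r(x)$ is the number of non-empty gaps of $x$.

For a flag $(x,h)$ define $\Psi(x,h)=(x',h')$, where $x'=x^{\{h\}}$ and $h'$ is the first hole of $x'$ after $h$ in the cyclic order.
\end{definition}

\begin{lemma}\label{permutation}
\begin{enumerate}[\rm(1)]
\item The map $\Psi$ is a permutation of $\F$.
\item Fix $x\in\V$. As $(x,h)$ runs through the flags with first entry $x$ and $j$ runs through $1,\ldots,k-1$, the first entries of the flags $\Psi^j(x,h)$ are pairwise distinct neighbours of $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The elements $h,h+1,\ldots,h'-1$ belong to $x'$, while $h-1$ and $h'$ do not. So $(x',h')$ is a flag, and $h-1$ is the last hole of $x'$ before $h'$. Therefore $(x',h')$ determines $h$, and then also $x$. Hence $\Psi$ is an injective map from a finite set to itself.

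(2) List the holes of $x$ in cyclic order as $h_1=h,h_2,\ldots,h_k$. Since $h-1\in x$, the set $B=\{h_1,\ldots,h_j\}$ is movable. Induction on $j$ gives $\Psi^j(x,h)=(x^B,h_{j+1})$ for $1\leqslant j\leqslant k-1$. For these $j$, the set $B$ is a non-empty proper interval in the cyclically ordered set of holes. So it determines its first element $h$ and its size $j$. The claim now follows from Lemma~\ref{holes}.
\end{proof}

\begin{lemma}\label{cycles}
Let $r_0>0$ and set $c'=|\F|/(kr_0)$. Let $W\subseteq\V$ satisfy $|W|>c'$ and $r(x)\geqslant r_0$ for all $x\in W$. Then some vertex of $W$ has at least
\[
\frac{r_0}{2}\Bigl(\frac{|W|}{c'}-1\Bigr)
\]
neighbours in $W$.
\end{lemma}
\begin{proof}
Let $\F_W$ be the set of flags with first entry in $W$, and set $f=|\F_W|$. Then $f\geqslant r_0|W|$. For $\phi\in\F$ and $1\leqslant j\leqslant k-1$ define
\[
a(\phi)=|\{0\leqslant i<k\mid\Psi^i\phi\in\F_W\}|,\qquad
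p_j=|\{\phi\in\F_W\mid\Psi^j\phi\in\F_W\}|.
\]
As $\Psi$ is a permutation, we have
\[
\sum_{\phi\in\F}a(\phi)=kf\qquad\mbox{and}\qquad
\sum_{\phi\in\F}a(\phi)^2=kf+2\sum_{j=1}^{k-1}(k-j)p_j.
\]
By the Cauchy--Schwarz inequality, the sum of squares is at least $k^2f^2/|\F|$. Hence
\[
\sum_{j=1}^{k-1}p_j\geqslant\frac f2\Bigl(\frac{kf}{|\F|}-1\Bigr)\geqslant\frac{r_0|W|}{2}\Bigl(\frac{|W|}{c'}-1\Bigr).
\]
By Lemma~\ref{permutation}(2), the left hand side is at most the number of ordered pairs of neighbours in $W$. Dividing by $|W|$ gives the claim.
\end{proof}

Lemma~\ref{cycles} is effective if $r_0$ is close to the average of $r(x)$. We therefore show that few vertices fall far below this average. Since we will discard these vertices, their number has to be small compared with $c$, and not merely compared with $|\V|=nc$. Set
\[
\delta=\sqrt{\frac{\ln\mu}{\mu}},\qquad \bar r=\frac{k(d+1)}{m-1},\qquad r_0=\bar r-2\delta\mu.
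\]
As $m-1=k+d$, the number $\bar r$ lies between $\frac12\min\{k,d+1\}$ and $\min\{k,d+1\}$. In particular,
\begin{equation}\label{average}
\mu/4\leqslant\bar r\leqslant\mu.
\end{equation}

\begin{lemma}\label{typical}
We have $|\F|=\bar r\,nc$, and at most $c/\mu$ vertices $x\in\V$ satisfy $r(x)<r_0$.
\end{lemma}
\begin{proof}
Let $N_r$ be the number of $x\in\V$ with $r(x)=r$. Starting from $h$, a flag $(x,h)$ with $r(x)=r$ divides $\Z/m$ into $r$ runs of holes alternating with $r$ runs of elements of $x$. So such flags correspond to the choice of $h$, a composition of $k$ with $r$ parts, and a composition of $d+1$ with $r$ parts. Thus $rN_r=m\binom{k-1}{r-1}\binom{d}{r-1}$, which can be rewritten as
\[
\frac{N_r}{|\V|}=\binom kr\binom{d}{d+1-r}\Big/\binom{m-1}{d+1}
=\binom{d+1}{r}\binom{k-1}{k-r}\Big/\binom{m-1}{k}.
\]
Hence for uniformly random $x$, the number $r(x)$ is distributed as the number of white balls among $d+1$ balls drawn without replacement from an urn with $k$ white and $d$ black balls. Its mean is $\bar r$, which proves the first claim.

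The second expression describes the same distribution by $k$ draws from another urn. So $r(x)$ can be described using at most $\mu$ draws. By Hoeffding's inequality \cite[thms.\ 1 and 4]{H}, the number of white balls in $l$ draws without replacement falls short of its mean by at least $t>0$ with probability at most $\exp(-2t^2/l)$. Taking $t=2\delta\mu$, we find that $r(x)<r_0$ has probability at most $\mu^{-8}$. If $n\leqslant\mu^7$, then the number of such $x$ is at most $\mu^{-8}nc\leqslant c/\mu$.

If $n>\mu^7$, then $\mu=d+1$. Since $2\delta\mu\geqslant2$, the inequality $r(x)<r_0$ implies by \eqref{average} that at least two black balls are drawn from the first urn. This has probability at most
\[
\binom{d+1}{2}\Bigl(\frac{d}{m-1}\Bigr)^2\leqslant\frac{\mu^4}{n^2}.
\]
The number of such $x$ is then at most $\mu^4c/n\leqslant c/\mu$.
\end{proof}

\begin{proposition}\label{upper}
We have $\log w_{n,d}\leqslant(1+O(\delta))c$.
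\end{proposition}
\begin{proof}
It suffices to bound $L_G(nc)$. By Lemma~\ref{first}(1), any bounded range of values of $\mu$ can be absorbed in the implied constant. So we may assume that $\mu$ is large enough for $\delta\leqslant1/16$ and $\delta\mu\geqslant48$ to hold. We proceed in three steps.

Step 1: We discard the vertices with few flags. Let $H$ be the subgraph of $G$ induced by the vertices with $r(x)\geqslant r_0$. A sparse set in $G$ is the union of a sparse set in $H$ and a set of vertices outside $H$. So $L_G(u)\leqslant L_H(u)+c/\mu$ for all $u$, by Lemma~\ref{typical}. Together with Lemma~\ref{first}(2), this gives
\begin{equation}\label{step1}
L_G(nc)\leqslant L_H(4\mu^3c)+O(\delta^2c).
\end{equation}

Step 2: We apply Lemma~\ref{container} to $H$. By \eqref{average} we have $r_0\geqslant(1-8\delta)\bar r\geqslant\mu/8$. By Lemma~\ref{typical}, the number $c'$ in Lemma~\ref{cycles} is
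\[
c'=\frac{n}{n-1}\cdot\frac{\bar r}{r_0}\cdot c.
\]
Hence $c\leqslant c'\leqslant(1+O(\delta))c$. For $j\geqslant0$ set
\[
u_j=(1+2^j\delta)c'\qquad\mbox{and}\qquad D_j=2^{j-1}\delta r_0.
\]
Then $D_j\geqslant\delta\mu/16\geqslant3$. By Lemma~\ref{cycles}, each set of more than $u_j$ vertices of $H$ contains a vertex with at least $D_j$ neighbours in the set. So Lemma~\ref{container} yields
\begin{equation}\label{step2}
L_H(u_{j+1})-L_H(u_j)\leqslant\frac{3u_{j+1}}{D_j}\log D_j
=\frac{3c'}{r_0}\Bigl(\frac{2^{1-j}}{\delta}+4\Bigr)\log D_j.
\end{equation}

Step 3: We add these inequalities. Let $J$ be minimal with $2^J\delta\geqslant4\mu^3$. Then $J=O(\ln\mu)$ and $u_J\geqslant4\mu^3c$. For $j<J$ we have $D_j\leqslant2\mu^4$, and so $\log D_j=O(\ln\mu)$. Summing \eqref{step2} over $0\leqslant j<J$ gives
\[
L_H(4\mu^3c)\leqslant L_H(u_0)+O\Bigl(\frac{c\ln\mu}{\mu}\Bigl(\frac1\delta+\ln\mu\Bigr)\Bigr).
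\]
The error term is $O(\delta c)$, because $\mu^{-1}\ln\mu=\delta^2$ and $\delta\ln\mu$ is bounded. Finally $L_H(u_0)\leqslant u_0\leqslant(1+O(\delta))c$. The claim follows from \eqref{step1}.
\end{proof}

Propositions~\ref{encoding}, \ref{lower} and~\ref{upper} together prove Theorem~\ref{main}.

\subsection{The limit for fixed $n$}\label{fixedn}
In this subsection $n$ is fixed and $d$ tends to infinity. Implied constants may depend on $n$ and on the integer $l$ introduced below. Note that $|\V|=\binom mk\sim m^k/k!$.

\begin{proof}[Proof of Theorem~\ref{fixed}]
A subset of $\{1,\ldots,m\}$ with more than $d+1$ elements has a complement with fewer than $k$ elements. So there are $O(m^{k-1})$ such subsets. A non-interlacing collection consists of some of them together with an independent set of $G$. Therefore
\begin{equation}\label{semisimple}
\log w_{n,d}=\log i_{n,d}+O(m^{k-1}).
\end{equation}

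For $x\in\V$ with $1\in x$, let $u(x)$ be the increasing sequence of its holes. This identifies the set of such $x$ with
\[
\Delta=\{u\in\Z^k\mid2\leqslant u_1<\cdots<u_k\leqslant m\}.
\]
Let $x$ and $y$ both contain $1$. If $y=x^B$, then no hole moves from $1$ to $m$, and $u(x)-u(y)$ is the characteristic vector of $B$. Conversely, assume that $u(x)-u(y)$ is the characteristic vector of a set $B$ of holes of $x$. Then $B$ is movable, since the entries of $u(y)$ are distinct, and $y=x^B$. By Lemma~\ref{holes}, we may thus regard the subgraph of $\Lambda_k$ induced by $\Delta$ as an induced subgraph of $G$.

Fix $l\geqslant2$ and partition $\Z^k$ into the cubes $lv+\{1,\ldots,l\}^k$, where $v\in\Z^k$. Let $N$ be the number of cubes contained in $\Delta$. If any two consecutive terms of the sequence $0,u_1,\ldots,u_k,m$ differ by at least $2l$, then $u\in\Delta$ lies in one of these $N$ cubes. So they cover all but $O(m^{k-1})$ vertices of $G$, and $N=l^{-k}|\V|+O(m^{k-1})$.

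An independent set of $G$ meets each of the $N$ cubes in an independent set. On the other hand, there are no edges between two of the smaller cubes $lv+\{1,\ldots,l-1\}^k$, so independent sets in them can be combined freely. Hence
\[
N\log Z_k(l-1)\leqslant\log i_{n,d}\leqslant N\log Z_k(l)+O(m^{k-1}).
\]
Using \eqref{semisimple} we obtain
\[
\frac{\log Z_k(l-1)}{l^k}\leqslant\liminf_{d\to\infty}\frac{\log w_{n,d}}{|\V|}\leqslant\limsup_{d\to\infty}\frac{\log w_{n,d}}{|\V|}\leqslant\frac{\log Z_k(l)}{l^k}.
\]
The outer terms differ by at most $(l^k-(l-1)^k)/l^k$, which tends to $0$ as $l\to\infty$. So $\eta_k$ exists and equals both inner terms. Since $|\V|=nc_{n,d}$, this proves the theorem.
\end{proof}

The numbers $Z_1(l)$ are Fibonacci numbers, so $2^{\eta_1}$ is the golden ratio. This agrees with the recurrence for $w_{2,d}$ in \cite[sec.\ 3.4]{HJ}. The graph $\Lambda_2$ is the triangular lattice, and so $\kappa=2^{\eta_2}$ is by definition the hard hexagon constant. According to Baxter's solution of that model \cite{B}, its value is $\kappa=1.395485\ldots$.

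\begin{corollary}
\begin{enumerate}[\rm(1)]
\item We have $w_{3,d}=\kappa^{(1+o(1))d^2/2}$ as $d\to\infty$.
\item The limits in Theorem~\ref{fixed} satisfy $1\leqslant n\eta_{n-1}\leqslant1+C\sqrt{(\ln n)/n}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) is Theorem~\ref{fixed} for $n=3$. For (2), let $d\to\infty$ in Theorem~\ref{main}.
\end{proof}

\subsection{Numerical values}
We end by listing the ratio $\log_2w_{n,d}/c_{n,d}$ for some of the values of $w_{n,d}$ computed in \cite[sec.\ 3.4]{HJ}. The last row contains the limits given by Theorem~\ref{fixed} for $n=2$ and $n=3$. The first row tends to $4$ as $n\to\infty$, while the last row tends to $1$.
\[
\begin{array}{c}
\mbox{Some values of $\log_2w_{n,d}/c_{n,d}$}\\
\begin{array}{|c|c|c|c|c|}
\hline
d&n=2&n=3&n=4&n=5\\ \hline
1&1.55&1.90&2.16&2.35\\
2&1.50&1.67&1.71&1.71\\
3&1.43&1.58&1.60&1.58\\
4&1.42&1.54&1.55&\\
7&1.39&1.50&&\\ \hline
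\infty&1.39&1.44&&\\ \hline
\end{array}
\end{array}
\]

\end{document}
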